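\documentclass[twocolumn,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[utf8]{inputenc}
\newcommand{\vq}{\bm q}
\newcommand{\vk}{\bm k}
\newcommand{\vs}{\bm\sigma}
\newcommand{\Wt}{W_{\rm th}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\bar{\mathcal A}}

\begin{document}

\title{Weak kaon production off the nucleon with exact elastic unitarity\\ and chiral Ward identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a current for $\Delta S=1$ kaon production off nucleons that obeys Watson's theorem in every vector and axial multipole, for any finite set of $KN$ phase shifts. It also satisfies both chiral Ward identities and has the physical $KN$ partial waves as its kaon-pole residue. It is complete at next-to-leading order in the chiral expansion, with no parameter fitted to neutrino data. At threshold it reduces to a closed formula involving the $KN$ scattering lengths and sigma terms. The resulting cross sections are 1.5 to 2.4 times the tree-level ones, which existing unitarization prescriptions leave unchanged at that point.
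\end{abstract}
\maketitle

\section{Introduction}

As oscillation experiments gain precision, cross section models are needed also for the rarer neutrino reactions~\cite{NuSTEC18,NuSTEC26}. Single kaon production is one of them. Although Cabibbo suppressed, it opens at a lower energy than associated production, and it contributes to the $K^+$ yield measured by MINERvA~\cite{Marshall}.

Following early studies~\cite{Shrock,Dewan}, Rafi Alam et al.~\cite{Alam} derived the $\Delta S=1$ amplitude from the lowest-order SU(3) chiral Lagrangian, adding weak magnetism at the hyperon vertex. Their tree diagrams remain in use~\cite{Fatima}. Sa\'ul-Sala et al.~\cite{Saul} partially unitarized the model by attaching two Olsson phases~\cite{Olsson,AR16} to the contact term, and found changes of at most about 18\% in the cross sections. To our knowledge this is the most advanced treatment of the reaction. However, it imposes Watson's theorem~\cite{Watson} on only two $s$-wave amplitudes, and we show below that its phases break the Ward identities.

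More has been done for pions. Hooft et al.~\cite{Hooft} have recently imposed Watson's theorem on all multipoles of the vector current by means of $K$-matrix factors, which omit the dispersive part of the rescattering. That part is contained in the coupled-channel model of Ref.~\cite{DCC}, which does not cover $\Delta S=1$. It is also included in dispersive studies~\cite{Adler,Hanstein,Gasparyan,Cao}, several of which use the Muskhelishvili--Omn\`es (MO) method~\cite{Musk,Omnes}. Bernard, Kaiser and Mei\ss ner~\cite{BKM} related the axial threshold multipoles to the $\pi N$ scattering lengths, the sigma term and the nucleon magnetic moments.

In this work we build on these ideas to obtain a kaon production current that fulfills the constraints of elastic unitarity and chiral symmetry simultaneously. The key step is a multipole basis in which the MO solution creates no kinematic singularities and commutes with the divergence of the current. The unknown next-to-leading order (NLO) couplings can then be eliminated in favor of $KN$ phase shifts. We first give the construction and derive its properties, and then work out its consequences at threshold.

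\section{Formalism}

We consider $W^+(q)\,N(p)\to K(k)\,N'(p')$ in the isospin limit, with nucleon and kaon masses $M$ and $m$. In terms of currents with $KN$ isospin $I$, the three channels are
\begin{equation}\label{eq:iso}
\begin{gathered}
j_{K^+p}=j^{(1)},\qquad j_{K^+n}=\tfrac12\big(j^{(1)}+j^{(0)}\big),\\
j_{K^0p}=\tfrac12\big(j^{(1)}-j^{(0)}\big).
\end{gathered}
\end{equation}
We work in the hadronic center-of-mass frame. The invariant mass is $W$, with threshold $\Wt=M+m$, and the nucleon energies are $E$ and $E'$. We set $x=\hat\vk\cdot\hat\vq$, $t=(q-k)^2$ and $u=(p-k)^2$. A Dirac matrix $X$ defines a $2\times2$ matrix $[X]$ between Pauli spinors through
\begin{equation}
\bar u(p')Xu(p)=\sqrt{(E+M)(E'+M)}\;[X].
\end{equation}

With $V_{us}$ factored out, our starting current is\footnote{The labels refer to the quark currents. Since the kaon is a pseudoscalar, the $\gamma^\mu$ contact term is axial.}
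\begin{align}
j^\mu&=-\frac{i}{\sqrt2 f_\pi}\,\bar u(p')\,(\cV^\mu+\cA^\mu)\,u(p),\\
\cA^\mu&=\bA^\mu-\frac{q^\mu}{q^2-m^2}\,q\cdot\bA ,\label{eq:proj}
\end{align}
where
\begin{widetext}
\begin{align}
\cV^\mu&=c_V\gamma^\mu\gamma_5-\sum_{Y=\Lambda,\Sigma}c_Y\Big(\gamma^\mu+\kappa_Y\frac{i\sigma^{\mu\nu}q_\nu}{2M}\Big)S_Y\slashed k\gamma_5-\sum_{\phi=\pi,\eta}c_\phi M\gamma_5\frac{(q-2k)^\mu}{t-m_\phi^2},\label{eq:V}\\
\bA^\mu&=c_A\gamma^\mu+\sum_{Y=\Lambda,\Sigma}c_Yg_Y\,\gamma^\mu\gamma_5S_Y\slashed k\gamma_5+\kappa\,\frac{i\sigma^{\mu\nu}q_\nu}{2M}-\frac{2f_\pi}{f_K}\,\frac{\sigma^{KN}_I}{m^2}\,q^\mu .\label{eq:A}
\end{align}
\end{widetext}
Here $S_Y=(\slashed p-\slashed k-M_Y)^{-1}$, $g_\Lambda=(D+3F)/3$ and $g_\Sigma=F-D$. The anomalous nucleon moments $\mu_{p,n}$ fix $\kappa_\Lambda=\mu_p$ and $\kappa_\Sigma=\mu_p+2\mu_n$. The other coefficients are listed in Table~\ref{tab:c}, and the sigma terms are
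\begin{equation}
\begin{aligned}
\sigma_1^{KN}&=\frac{\hat m+m_s}{4M}\langle p|\bar uu+\bar ss|p\rangle,\\
\sigma_0^{KN}&=\frac{\hat m+m_s}{4M}\langle p|2\bar dd-\bar uu+\bar ss|p\rangle .
\end{aligned}
\end{equation}
Without the last two terms of Eq.~\eqref{eq:A}, this is Eq.~(15) of Ref.~\cite{Alam}, which we call the tree-level model. Those two terms are absent from Refs.~\cite{Alam,Saul} and are derived in Sec.~\ref{sec:nlo}.

\begin{table}[b]
\caption{\label{tab:c}Coefficients in Eqs.~\eqref{eq:V} and \eqref{eq:A}.}
\begin{ruledtabular}
\begin{tabular}{ccc}
 & $I=1$ & $I=0$\\ \hline
$c_A$ & $2$ & $0$\\
$c_V$ & $-2F$ & $2D$\\
$c_\Lambda$ & $(D+3F)/2$ & $-(D+3F)/2$\\
$c_\Sigma$ & $-(D-F)/2$ & $-3(D-F)/2$\\
$c_\pi$ & $-(D+F)$ & $3(D+F)$\\
$c_\eta$ & $D-3F$ & $D-3F$\\
$\kappa$ & $2\mu_p+\mu_n$ & $3\mu_n$
\end{tabular}
\end{ruledtabular}
\end{table}

Between spinors, the divergences are (Appendix~\ref{app:div})
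\begin{align}
q\cdot\cV={}&\sum_Yc_Y(M_Y-M)S_Y\slashed k\gamma_5\nonumber\\
&+M\gamma_5\sum_\phi c_\phi\frac{m^2-m_\phi^2}{t-m_\phi^2},\label{eq:WV}\\
q\cdot\cA={}&-\frac{m^2}{q^2-m^2}\,q\cdot\bA .\label{eq:WA}
\end{align}
These Ward identities state that $\cV$ is conserved in the SU(3) limit and $\cA$ in the chiral limit. If the two contact terms alone are multiplied by phases, as in Ref.~\cite{Saul}, the divergences acquire the terms $(e^{i\Psi}-1)c_V\slashed q\gamma_5$ and $(e^{i\Psi'}-1)c_A\slashed q$. These are not proportional to any symmetry-breaking mass.

The dipole form factor $G(q^2)$ of Ref.~\cite{Alam}, with $G(0)=1$, can be included at the end through
\begin{equation}
j^\mu\to G\,j^\mu+(1-G)\,q^\mu\,\frac{q\cdot j}{q^2}.
\end{equation}
For massless leptons this is equivalent to a global factor. It leaves the phases, the divergences and the kaon-pole residue unchanged, so we omit it from now on.

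\subsection{Multipole basis}

Let $\alpha=(I,L,J=L\pm\frac12)$ label a $KN$ partial wave. With the usual projectors~\cite{CGLN}
\begin{equation}
\Lambda_\alpha=\pm\big\{P'_{L\pm1}(x)-\vs\cdot\hat\vk\;\vs\cdot\hat\vq\;P'_L(x)\big\}
\end{equation}
we form
\begin{equation}
H_\alpha=|\vk|^L|\vq|^L\Lambda_\alpha,\quad
\tilde H_\alpha=|\vk|^L|\vq|^{2J-L}\Lambda_\alpha\,\vs\cdot\hat\vq .
\end{equation}
Both are harmonic polynomials in $\vk$ and in $\vq$. For a matrix-valued harmonic polynomial $h$ of degree $l$ in $\vq$, and with $\nabla=\partial/\partial\vq$, we define the four-vectors
\begin{equation}\label{eq:basis}
\begin{aligned}
\Gamma_1(h)&=(0,\,-\nabla h/l),&\Gamma_2(h)&=(q^0h,\,\vq h),\\
\Gamma_3(h)&=(l\,h,\,q^0\nabla h),&\Gamma_4(h)&=(0,\,i\vq\times\nabla h).
\end{aligned}
\end{equation}
For $l=0$, $\Gamma_3$ and $\Gamma_4$ vanish, and we set
\begin{equation}\label{eq:basis0}
\Gamma_1(h)=\frac{h}{W-M}\Big(1,\,-\frac{\vs\,(\vs\cdot\vq)}{E+M}\Big).
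\end{equation}
It is shown in Appendix~\ref{app:basis} that the projection of $[\bA]$ onto the wave $\alpha$ is
\begin{equation}\label{eq:exp}
[\bA]_\alpha=\sum_{i=1}^3\chi^A_{i\alpha}\,\Gamma_i(H_\alpha)+\chi^A_{4\alpha}\,\Gamma_4(\tilde H_\alpha).
\end{equation}
The same holds for $[\cV]$ with $H_\alpha\leftrightarrow\tilde H_\alpha$. The multipoles $\chi_{i\alpha}(W,q^2)$ are unique, real and smooth for $W\ge\Wt$ and $q^2\le m^2$.

Since $\vq\cdot\nabla h=lh$ and $q^0+\vq^2/(E+M)=W-M$, the divergences of $\Gamma_1,\dots,\Gamma_4$ are $h$, $q^2h$, $0$ and $0$. The divergence of each current therefore has the multipoles
\begin{equation}\label{eq:d}
d_\alpha=\chi_{1\alpha}+q^2\chi_{2\alpha}.
\end{equation}
The coefficients in this relation do not depend on $W$. Hence any linear operation on the $W$ dependence at fixed $q^2$ commutes with taking the divergence.

\subsection{Watson's theorem and the kaon pole}

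When only $KN$ intermediate states matter, unitarity and time reversal require each multipole of the wave $\alpha$ to be $e^{i\delta_\alpha}$ times a real function~\cite{Watson,AR16}. This is exact below the $K\pi N$ threshold, and approximate above it as long as the inelasticity is small.

There is a second exact condition. The residue of the physical current at $q^2=m^2$ is $-i\sqrt2f_Kq^\mu$ times the elastic amplitude $8\pi W\sum_\alpha\mathcal F_\alpha\Lambda_\alpha$, where $\mathcal F_\alpha=e^{i\delta_\alpha}\sin\delta_\alpha/|\vk|$. The sign convention is the one for which $c_A\gamma^\mu$ gives the Weinberg--Tomozawa amplitude. At the pole $|\vq|=|\vk|$ and $E=E'$, so by Eq.~\eqref{eq:proj} the axial divergence multipole must there be equal to
\begin{equation}\label{eq:dKN}
d_\alpha^{KN}(W)=-\frac{16\pi f_\pi f_K\,W}{E'+M}\,\frac{\mathcal F_\alpha(W)}{|\vk|^{2L}} .
\end{equation}

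We take any finite set of waves containing the $s$ and $p$ waves, for instance all those of Ref.~\cite{Hyslop}. Higher waves, whose phase shifts are neglected, keep their real values. The functions $\delta_\alpha/|\vk|^{2L+1}$ are assumed smooth. In the integrals below they are continued beyond the elastic region so as to vanish above some finite energy. With $\rho(W)=(W-M)(W-\Wt)$, the twice-subtracted MO operator is
\begin{widetext}
\begin{equation}\label{eq:U}
\cU_\alpha\chi(W)=\chi(W)+\frac{\Omega_\alpha(W)\rho(W)}{\pi}\int_{\Wt}^\infty\frac{dW'\,\sin\delta_\alpha(W')\,\chi(W')}{|\Omega_\alpha(W')|\,\rho(W')\,(W'-W-i0)},\qquad
\Omega_\alpha(W)=\exp\int_{\Wt}^\infty\frac{dW'}{\pi}\frac{\delta_\alpha(W')}{W'-W-i0}.
\end{equation}
The unitarized current is defined by replacing the multipoles in Eq.~\eqref{eq:exp} with
\begin{equation}\label{eq:main}
\hat\chi^V_{i\alpha}=\cU_\alpha\chi^V_{i\alpha},\qquad
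\hat\chi^A_{i\alpha}=\cU_\alpha\chi^A_{i\alpha}+\delta_{i1}\,\Delta_\alpha,\qquad
\Delta_\alpha(W)=d^{KN}_\alpha(W)-\cU_\alpha d^A_\alpha(W,q^2=m^2),
\end{equation}
\end{widetext}
and then applying Eq.~\eqref{eq:proj}. This is our main result. No equation has to be solved, so the choice among the four Olsson solutions of Ref.~\cite{Saul} does not arise. The current has the following properties.

(i) \emph{Watson's theorem holds in every multipole.} On the cut, $\Omega=|\Omega|e^{i\delta}$. Separating the principal value and using $1+ie^{i\delta}\sin\delta=e^{i\delta}\cos\delta$, we find
\begin{equation}\label{eq:phase}
\cU\chi=e^{i\delta}\Big\{\chi\cos\delta+\frac{|\Omega|\rho}{\pi}\,{\rm P}\!\!\int\frac{dW'\,\chi\sin\delta}{|\Omega|\rho\,(W'-W)}\Big\}.
\end{equation}
The braces are real, and so is $e^{-i\delta}d^{KN}$. The first term in Eq.~\eqref{eq:phase} is the $K$-matrix prescription~\cite{Hooft}, and the second is the dispersive rescattering.

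(ii) \emph{Both Ward identities are preserved.} By Eq.~\eqref{eq:d}, $\hat d^V_\alpha=\cU_\alpha d^V_\alpha$. The new vector divergence is thus the unitarized right-hand side of Eq.~\eqref{eq:WV}, and it vanishes for degenerate masses. Equation~\eqref{eq:WA} follows from Eq.~\eqref{eq:proj} as before.

(iii) \emph{The kaon pole has the physical residue.} Indeed, $\hat d^A_\alpha=\cU_\alpha d^A_\alpha+\Delta_\alpha$, which equals $d_\alpha^{KN}$ at $q^2=m^2$.

(iv) \emph{Rescattering introduces only the unitarity cut.} The added terms are polynomials in $\vk$ and $\vq$, so the $\pi$, $\eta$ and hyperon poles are untouched. The function $\cU\chi-\chi$ is analytic in $W$ away from the unitarity cut, and its zero at $W=M$ cancels the pole of Eq.~\eqref{eq:basis0}. The factor $E+M=\{(W+M)^2-q^2\}/2W$ has no zeros for ${\rm Re}\,W>0$. No kinematic singularity therefore appears in this half plane, in particular at $q^2=0$, $q^0=0$ or $|\vq|=0$.

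The matching term $\Delta_\alpha$ also carries the left-hand singularities of elastic $KN$ scattering, which we keep at their on-shell positions. In the $s$ wave it multiplies $1/(W-M)$. The point $W=M$ lies on the two-pion exchange cut of $\mathcal F_\alpha$, half a GeV below threshold.

The choice of $\cU\chi$ is unique in the following sense. Suppose another correction to $\chi$ is analytic off the cut, locally bounded, at most linear at infinity and zero at $M$ and $\Wt$. Suppose also that the boundary values of the corrected multipole have the ratio $e^{2i\delta}$. The difference of the two solutions divided by $\Omega$ is then entire, at most linear, and has two zeros, so it vanishes. Relaxing the subtraction conditions adds $\Omega$ times a real polynomial.

\subsection{Completeness at next-to-leading order}\label{sec:nlo}

We now show that Eq.~\eqref{eq:main} contains the full NLO amplitude. Let $\epsilon$ denote a small momentum or meson mass, so that $[\cV]$ and $[\bA]$ start at $O(1)$. Loops enter at $O(\epsilon^2)$. The $O(\epsilon)$ terms come from recoil, which is already included, and from one insertion of the second-order meson-baryon Lagrangian. Its operators contain either the field strength $f_+^{\mu\nu}$, the mass term $\chi_+$, or two fields $u_\mu$~\cite{Oller}. We treat these three classes in turn.

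The meson-free part of $f_+^{\mu\nu}=u^\dagger f_R^{\mu\nu}u+uf_L^{\mu\nu}u^\dagger$ gives the $\kappa_Y$ terms. Its one-kaon part has the same flavor structure as $u^\dagger r_\mu u+ul_\mu u^\dagger$, which generates $c_A\gamma^\mu$. The coefficient $c_A$ is the nucleon charge of the current $\bar u\gamma^\mu u-\bar s\gamma^\mu s$ for $K^+$ production, and of $\bar u\gamma^\mu d$ for $K^0$ production. Hence $\kappa$ is the anomalous moment of the same current. It equals $2\mu_p+\mu_n$, $\mu_p+2\mu_n$ and $\mu_p-\mu_n$ for $K^+p$, $K^+n$ and $K^0p$, in agreement with Table~\ref{tab:c}.

The $\chi_+$ operators shift the baryon masses, which we take at their physical values. They also add $\sigma_I^{KN}\bar u(p')u(p)/f_K^2$ to the $KN$ amplitude. As they contain no external gauge field, they enter the current only through the kaon pole. The last term of Eq.~\eqref{eq:A} reproduces this, because Eq.~\eqref{eq:proj} turns $q^\mu/m^2$ into $-q^\mu/(q^2-m^2)$.

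In the two-$u_\mu$ operators, one field creates the kaon. The other supplies either the axial field or the pole kaon, and the two graphs combine as in Eq.~\eqref{eq:proj}. The available structures are $k^\mu$, $v^\mu\,v\cdot k$ and $i\sigma^{\mu\nu}k_\nu$, where $v$ is the nucleon velocity. For each isospin they add
\begin{equation}\label{eq:lec}
(\lambda_1k^0,\;\lambda_2\vk+i\lambda_3\,\vs\times\vk)+O(\epsilon^2)
\end{equation}
to $[\bA]$, with unknown constants $\lambda_i$, and nothing to $[\cV]$. Now $(k^0,\bm0)=(W-M)^2\Gamma_1(1)+O(\epsilon^2)$. For the $p_{1/2}$ and $p_{3/2}$ waves, $\nabla H_\alpha$ equals $\vk+i\vs\times\vk$ and $2\vk-i\vs\times\vk$. Equation~\eqref{eq:lec} thus changes only $\chi^A_{1\alpha}$, by an amount that does not depend on $q^2$. This amount can be read off at the kaon pole. Up to $O(\epsilon^2)$ terms in the current, the complete NLO multipole is therefore
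\begin{equation}\label{eq:nlo}
d_\alpha^{KN}+\big\{\chi^A_{1\alpha}(W,q^2)-d^A_\alpha(W,m^2)\big\},
\end{equation}
and all other multipoles are the $\chi_{i\alpha}$.

Equation~\eqref{eq:main} is obtained by applying $\cU$ to the braces in Eq.~\eqref{eq:nlo} and to the other multipoles. It remains to check that $\cU-1$ changes the current only at $O(\epsilon^2)$. In the part of the integral with $W'-M=O(\epsilon)$ this is true because $\delta=O(\epsilon^2)$. The remaining part is of order $\rho(W)=O(\epsilon^2)$, and it multiplies structures $\Gamma_i$ that are at most $O(1)$. The one exception is $\Gamma_1(1)=O(1/\epsilon)$, in the axial $s$ wave. There, however, the integrand contains the braces, $\chi_1^A(q^2)-\chi_1^A(m^2)-m^2\chi_2^A(m^2)$, which are themselves $O(\epsilon^2)$ at fixed $W'$.

This completes the argument. It also shows that the continuation of the phase shifts to high energies matters only beyond NLO.

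\section{Results and discussion}

All numbers below are evaluations of closed formulas. We use, in GeV, $M=0.939$, $m=0.496$, $M_\Lambda=1.116$, $M_\Sigma=1.193$, $m_\pi=0.138$, $m_\eta=0.548$, $f_\pi=0.0924$ and $f_K=0.110$. The couplings are $D=0.804$, $F=0.463$, $\mu_p=1.793$ and $\mu_n=-1.913$. We take the scattering lengths $a_1=-0.30(3)$~fm and $a_0=0.03(15)$~fm~\cite{Dover,Ren}, and the sigma terms $\sigma_1^{KN}=0.38(4)$~GeV and $\sigma_0^{KN}=0.25(3)$~GeV~\cite{Borasoy}.

We first note that phases alone cannot repair the tree-level model. Through Eqs.~\eqref{eq:dKN} and \eqref{eq:dS}, its kaon-pole residue implies $a_1=-0.57$~fm. It also implies $|\vk\mathcal F_{S_{11}}|=1.05$ at $W=1.6$~GeV and $1.41$ at $1.7$~GeV, above the unitarity limit of one. The prescription of Ref.~\cite{Saul} does not modify this residue, whereas Eq.~\eqref{eq:main} corrects both its phase and its modulus.

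At threshold our current takes a simple form. The integral term of Eq.~\eqref{eq:U} vanishes there, only $s$ waves survive, and $\Gamma_1(1)=[\gamma^\mu]/m$. Using Eq.~\eqref{eq:dth}, the current for any $q^2$ is given by Eqs.~\eqref{eq:V} and \eqref{eq:A} with $c_A$ replaced by
\begin{align}
\hat c_A={}&-\frac{8\pi f_\pi f_K(M+m)}{Mm}\,a_I+\frac{2f_\pi}{f_K}\frac{\sigma_I^{KN}}{m}\nonumber\\
&-\sum_Y\frac{c_Yg_Y\,m}{M+M_Y-m}.\label{eq:let}
\end{align}
By Sec.~\ref{sec:nlo}, this is a low-energy theorem valid up to $O(\epsilon^2)$. Its three terms give
\begin{equation}
\begin{aligned}
\hat c_A^{(1)}&=1.20+1.29-0.27\simeq2.2(2),\\
\hat c_A^{(0)}&=-0.12+0.85+0.20\simeq0.9(6),
\end{aligned}
\end{equation}
to be compared with 2 and 0 at tree level. Matching to the scattering length without the sigma term would give $\hat c_A^{(1)}=0.92$, and hence a spurious suppression. The need to separate the sigma term when leaving the kaon mass shell is familiar from studies of kaons in matter~\cite{Lee}.

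For a massless lepton, a good approximation for $\nu_e$, the total cross section near the reaction threshold follows analytically (Appendix~\ref{app:thr}). With $\mathcal E=\sqrt{M^2+2ME_\nu}-\Wt\to0$ and $\mu=Mm/\Wt$,
\begin{equation}\label{eq:sigma}
\sigma\simeq\frac{G_F^2|V_{us}|^2M(E+M)\sqrt{2\mu}}{105\,\pi^3f_\pi^2\Wt^2}\;\mathcal S\,\mathcal E^{7/2},
\end{equation}
where $\mathcal S=L_A^2+L_V^2+2T^2$ and
\begin{align}
L_A={}&(1+\xi)\hat c_A-\sum_Yc_Yg_Y\beta_Y,\nonumber\\
L_V={}&-(1+\xi)c_V-\sum_Yc_Y\beta_Y+\sum_\phi\frac{2Mm\,\xi\,c_\phi}{m_\phi^2-t},\nonumber\\
T={}&c_V-\xi\hat c_A-\frac{\kappa m}{2M}\nonumber\\
&+\sum_Yc_Y\Big(z_Y^-+\xi g_Yz_Y^++\frac{\kappa_Y|\vq|\beta_Y}{2M}\Big).\label{eq:LT}
\end{align}
Here $\xi=m/(2M+m)$, $|\vq|=m/(1+\xi)$, $E=\Wt-|\vq|$, $t=2M(M-E)$, $u=M^2+m^2-2Em$, and
\begin{equation}
z_Y^\pm=\frac{M^2-u\pm m(M+M_Y)}{M_Y^2-u},\quad\beta_Y=z_Y^-+\xi z_Y^+ .
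\end{equation}
The tree-level model corresponds to $\hat c_A=c_A$ and $\kappa=0$.

These formulas can be checked against pion production. For $\pi^+p$ one sets $f_K=f_\pi$, $c_A=1$ and $\kappa=\kappa_V=\mu_p-\mu_n$, and keeps a single crossed pole with $M_Y=M$ and $c_Yg_Y=g_A^2$. The scattering length is $a^+-\mu/8\pi f_\pi^2$. At NLO, $L_A$ and the axial part $T_A$ of $T$ become
\begin{align*}
\frac{L_A}{1+m/M}&=1+\frac{2\sigma_{\pi N}-8\pi f_\pi^2a^+}{m}-\frac{m(1+2g_A^2)}{2M},\\
-T_A&=\frac{m}{2M}(1+\kappa_V-2g_A^2).
\end{align*}
These coincide with $8\pi f_\pi(L_{0+}^{(+)}-L_{0+}^{(-)})$ and $8\pi f_\pi(M_{0+}^{(-)}-M_{0+}^{(+)})$ from Eq.~(8) of Ref.~\cite{BKM} at $q^2=0$.

\begin{table}
\caption{\label{tab:res}Threshold amplitudes and the ratio $R$ of our cross section to the tree-level one. $L_V$ is the same in both. Errors reflect only those of $a_I$ and $\sigma_I^{KN}$, taken as uncorrelated. $R_{\min}$ follows from Eq.~\eqref{eq:bound}.}
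\begin{ruledtabular}
\begin{tabular}{lrrrrrcc}
&&\multicolumn{2}{c}{Tree level}&\multicolumn{2}{c}{This work}&&\\
&$L_V$&$L_A$&$T$&$L_A$&$T$&$R$&$R_{\min}$\\ \hline
$K^+p$&$-0.61$&$2.33$&$-1.21$&$2.58$&$-1.70$&$1.5(2)$&$0.38$\\
$K^0p$&$-1.34$&$1.12$&$-1.46$&$0.69$&$-2.37$&$1.8(2)$&$1.54$\\
$K^+n$&$0.74$&$1.20$&$0.25$&$1.89$&$0.67$&$2.4(6)$&$1.14$
\end{tabular}
\end{ruledtabular}
\end{table}

The kaon results are collected in Table~\ref{tab:res}. Both the Olsson solution adopted in Ref.~\cite{Saul} and the $K$-matrix prescription give exactly $R=1$, because all phases vanish at threshold. We find instead increases of about 50\%, 80\% and 140\%. They come from the NLO terms. The magnetic contact term alone would give $R=1.29$, $2.04$ and $1.53$ for $K^+p$, $K^0p$ and $K^+n$, and the rest is due to Eq.~\eqref{eq:let}.

Part of this conclusion is independent of the scattering lengths and sigma terms. The combination $(1+\xi)T+\xi L_A$ does not contain $\hat c_A$, and the Cauchy--Schwarz inequality gives
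\begin{equation}\label{eq:bound}
\mathcal S\ge L_V^2+\frac{2\{(1+\xi)T+\xi L_A\}^2}{(1+\xi)^2+2\xi^2}.
\end{equation}
For any values of those inputs, our $K^0p$ threshold cross section thus exceeds the tree-level one by at least 54\%. Varying the dipole mass cannot account for this, since $q^2\to0$ in this limit. The small effect of the Olsson phases therefore does not validate the tree-level model.

Above threshold, the parity-violating $\sin\phi_K$ and $\sin2\phi_K$ terms of the kaon azimuthal distribution vanish when all multipoles are real~\cite{HNV}. They are hence real combinations of ${\rm Im}(\hat\chi_{i\alpha}\hat\chi^*_{j\beta})$. By property (i), each such product is proportional to $\sin(\delta_\alpha-\delta_\beta)$. Two multipoles of the same wave cannot contribute, a cancellation that partial unitarization does not ensure.

Properties (i)--(iv) are exact, but the moduli of the multipoles away from the kaon pole are controlled only through NLO. Dimensional analysis suggests further corrections of order $(m/M)^2\sim30\%$ in the amplitudes. These are not included in Table~\ref{tab:res} and could also shift $R_{\min}$. We have not evaluated cross sections away from threshold, which requires numerical integration of Eq.~\eqref{eq:U} and of the phase space.

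\section{Conclusion}

We have obtained a current for weak single kaon production that satisfies Watson's theorem in every multipole, including the dispersive part of the rescattering. It preserves the vector and axial Ward identities and reduces to the physical $KN$ partial waves at the kaon pole. It contains the complete NLO chiral amplitude, with all additional couplings fixed by phase shifts, magnetic moments and sigma terms.

At threshold the current obeys the low-energy theorem of Eq.~\eqref{eq:let}. The resulting corrections to the tree-level cross sections are much larger than those found with Olsson phases. Low-energy data on hydrogen and deuterium would test them, and would be sensitive to the $KN$ sigma terms.

\appendix
\section*{Appendices}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsection{Existence and reality of the multipoles}\label{app:basis}

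The matrices $[\cV]$ and $[\bA]$ are sums of polynomials in $\vk$ and $\vq$, some of them divided by $M_Y^2-u$ or $m_\phi^2-t$. For $W\ge\Wt$ and $q^2\le m^2$ all momenta are real, so $t\le0$ and $u\le(M-m)^2$. The denominators are then positive and have the form $w\pm2\vk\cdot\vq$. Rodrigues' formula gives
\begin{align}
\frac1{w\pm2\vk\cdot\vq}={}&\sum_n\frac{2n+1}{2}(\mp|\vk||\vq|)^nP_n(x)\nonumber\\
&\times\int_{-1}^1\frac{(1-y^2)^n\,dy}{(w+2|\vk||\vq|y)^{n+1}} .
\end{align}
The first line is a polynomial in $\vk$ and $\vq$. The integral is even in $|\vk||\vq|$, and hence smooth in $W$ and $q^2$. Only finitely many $n$ contribute to a given $L$. Each partial wave is therefore a polynomial with smooth coefficients, harmonic of degree $L$ in $\vk$.

Any polynomial in $\vq$ is a sum of harmonic ones times powers of $\vq^2$, which we absorb in the coefficients. Harmonic vector polynomials are spanned by $\nabla h$, $\vq\times\nabla h$ and $(2l+1)\vq h-\vq^2\nabla h$. The partial wave is thus a combination of $(h,\bm0)$, $(0,\nabla h)$, $(0,\vq h)$ and $\Gamma_4(h)$. This combination is unique, because vector spherical harmonics are independent. We then use
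\begin{align}
(0,\nabla h)&=-l\,\Gamma_1(h),\nonumber\\
(0,\vq h)&=\Gamma_2(h)-q^0(h,\bm0),\\
(h,\bm0)&=\Gamma_3(h)/l+q^0\Gamma_1(h)\qquad(l\ge1).\nonumber
\end{align}
For $l=0$, the identity $\vs(\vs\cdot\vq)=\vq+i\vq\times\vs$ gives
\begin{align}
(W+M)(h,\bm0)={}&(E+M)(W-M)\Gamma_1(h)\nonumber\\
&+\Gamma_2(h)+\Gamma_4(h\,\vs\cdot\vq).
\end{align}
These relations are an invertible change of basis with smooth coefficients, and they provide the multipoles explicitly.

By uniqueness, each $h$ is invariant under joint rotations of $\vk$, $\vq$ and the spins. For given $L$ and $J$ this requires $l=J\pm\frac12$, so that $h$ is a multiple of $H_\alpha$ or $\tilde H_\alpha$. Parity then selects the assignment of Eq.~\eqref{eq:exp}.

Finally, consider the antilinear map $X(\vk,\vq)\to\sigma_2X^*(-\vk,-\vq)\sigma_2$, which reverses $\vk$, $\vq$, $\vs$ and $i$. Since $i\sigma^{\mu\nu}=-\frac12[\gamma^\mu,\gamma^\nu]$, Eqs.~\eqref{eq:V} and \eqref{eq:A} are real combinations of products of Dirac matrices. Their time components are even under the map and their space components are odd. The same is true of $\Gamma_i(H_\alpha)$ and $\Gamma_i(\tilde H_\alpha)$. Uniqueness then implies that the multipoles are real.

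\subsection{Divergences of the starting current}\label{app:div}

From $p-k=p'-q$ we have
\begin{equation}
\bar u(p')\slashed qS_Y=-\bar u(p')\{1+(M_Y-M)S_Y\}.
\end{equation}
Moreover, $q\cdot(q-2k)=t-m^2$, and $(\slashed q-\slashed k)\gamma_5=2M\gamma_5$ between spinors. Table~\ref{tab:c} satisfies $c_V=-\sum_Yc_Y=\frac12\sum_\phi c_\phi$. The terms without mass differences then cancel, which leaves Eq.~\eqref{eq:WV}.

For the axial current, the Dirac equation gives
\begin{equation}
\slashed q\gamma_5S_Y\slashed k\gamma_5=-N_Y-\slashed k+N_Y^2\,\frac{M_Y-M+\slashed k}{M_Y^2-u},
\end{equation}
with $N_Y=M+M_Y$. Let $\zeta=|\vk||\vq|/\{(E+M)(E'+M)\}$. Then $[1]=1-\zeta\,\vs\cdot\hat\vk\,\vs\cdot\hat\vq$ and $[\slashed k]=W-M+(W+M)\zeta\,\vs\cdot\hat\vk\,\vs\cdot\hat\vq$. Averaging over $\hat\vk$ gives the $s$-wave multipole
\begin{widetext}
\begin{equation}\label{eq:dS}
d^A=c_A(W-M)-\frac{2f_\pi}{f_K}\sigma_I^{KN}\frac{q^2}{m^2}
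+\sum_Yc_Yg_Y\Big\{\frac{N_Y^2}{2}\int_{-1}^1dx\,\frac{W+M_Y-2M+\zeta x\,(W+2M-M_Y)}{M_Y^2-M^2-m^2+2Ek^0+2|\vk||\vq|x}-W-M_Y\Big\}.
\end{equation}
\end{widetext}
At $W=\Wt$ and $q^2=m^2$ this reduces to
\begin{equation}\label{eq:dth}
d^A=mc_A-\frac{2f_\pi}{f_K}\sigma_I^{KN}+\sum_Y\frac{c_Yg_Y\,m^2}{M+M_Y-m}.
\end{equation}
Equation~\eqref{eq:let} follows from $\hat c_A=c_A+(d^{KN}-d^A)/m$.

\subsection{Threshold cross section}\label{app:thr}

As $\mathcal E\to0$, the energy $E_l$ of the final lepton tends to zero, $q\to|\vq|(1,0,0,1)$ and $k\to(m,\bm0)$. The final nucleon spinor selects upper components. Up to the common normalization,
\begin{equation}
u(p)=\begin{pmatrix}1\\-\xi\sigma_3\end{pmatrix},\quad
S_Y\slashed k\gamma_5u(p)=\begin{pmatrix}\xi z_Y^+\sigma_3\\-z_Y^-\end{pmatrix}.
\end{equation}
The second expression follows from
\begin{equation}
S_Y\slashed k\gamma_5u(p)=-\frac{M^2-u+N_Y\slashed k}{M_Y^2-u}\,\gamma_5u(p).
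\end{equation}
Acting on a spinor with components $w_1$ and $w_2$, the matrices $\gamma^\mu$, $\gamma^\mu\gamma_5$ and $\gamma_5$ give the upper components $(w_1,\vs w_2)$, $(w_2,\vs w_1)$ and $w_2$. For $i=1,2$, the matrix $i\sigma^{i\nu}q_\nu$ gives $-|\vq|\sigma_i(\sigma_3w_1-w_2)$. With $\mathcal J=[\cV+\cA]$ we obtain
\begin{equation}\label{eq:JJ}
\begin{aligned}
\mathcal J^0-\mathcal J^3&=L_A+L_V\sigma_3,\\
\mathcal J^1-i\mathcal J^2&=T(\sigma_1-i\sigma_2),
\end{aligned}
\end{equation}
with the coefficients of Eq.~\eqref{eq:LT}. Terms proportional to $q^\mu$ drop out of both lines, and the magnetic terms drop out of the first.

For a left-handed neutrino moving along $z$, the contraction with the leptonic tensor, averaged over the direction of the final lepton, is $8|\vq|E_l\,(|j^0-j^3|^2+|j^1-ij^2|^2)$. Averaging over the target spin and using Eq.~\eqref{eq:JJ},
\begin{equation}
|\overline{\mathcal M}|^2=4G_F^2|V_{us}|^2\,|\vq|E_l\,\frac{M(E+M)}{f_\pi^2}\,\mathcal S .
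\end{equation}
The flux factor is $4\Wt|\vq|$. The phase space is $E_l\,dE_l\,|\vk|/(16\pi^3\Wt)$, with $|\vk|=\sqrt{2\mu(\mathcal E-E_l)}$. Since $\int_0^{\mathcal E}E_l^2\sqrt{\mathcal E-E_l}\,dE_l=\frac{16}{105}\mathcal E^{7/2}$, Eq.~\eqref{eq:sigma} follows.

\end{document}
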